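\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\mathrm{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Measurement-free unitary synthesis with $2^{11n/10+o(n)}$ T gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

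\begin{document}
\maketitle

\begin{abstract}
We show that every $n$-qubit unitary can be approximated by a Clifford+T circuit with no measurements and T-count $2^{11n/10+o(n)}$.
The best previous exponent in this model was $8/7$; the optimal T-count $\Theta(2^n)$ has been attained only with measurements and classical feed-forward.
Error $\epsilon$ costs an additive $O(2^n\sqrt{\log(1/\epsilon)}+\log(1/\epsilon))$ T gates, so our circuits are optimal at high precision, even among adaptive circuits.
The main ingredient is an implementation of multi-controlled $k$-qubit unitaries that never loads the $4^k$ entries of the selected block.
\end{abstract}

\section{Introduction}

Compiling a matrix into elementary gates is a basic task in quantum computation. In fault-tolerant architectures the usual gate set is Clifford+T, and it is the T gates that consume magic states. One therefore asks \emph{how many T gates an $n$-qubit unitary needs in the worst case, when Clifford gates and ancillae are free}.

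For state preparation the answer is $\Theta(2^{n/2})$ \cite{LKS24,GKW24}.\footnote{When no error is mentioned, it is a small constant.}
For unitaries, Gosset, Kothari, and Wu \cite{GKW24} proved a lower bound of $\Omega(2^n)$, and Low, Kliuchnikov, and Schaeffer \cite{LKS24} gave an upper bound of $\widetilde O(2^{3n/2})$.
Tan \cite{Tan25} lowered the exponent to $4/3$ by grouping the factors of the cosine-sine decomposition into multi-controlled unitaries.
Yuan, Zhang, and Zi \cite{YZZ26} reached $5/4$ by flattening the blocks of the matrix.
Liu et al.\ \cite{LZJ+26} reached $8/7$ with block-sparse Hamiltonian simulation, and showed that this exponent is optimal for a restricted class of circuits.

Most recently, Berry, Rawat, Simon, and Low \cite{BRSL26} attained the lower bound with \emph{adaptive} circuits. Their circuits access the matrix by gate teleportation, and a classical computer chooses later gates according to the measurement outcomes. Deferring these measurements does not preserve the T-count, since a Clifford gate chosen by an outcome becomes a controlled Clifford gate. For unitary circuits, which are the model of \cite{Tan25}, the best exponent we know of is still $8/7$.

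We lower it to $11/10$.

\begin{theorem}[Main result]\label{thm:main}
Let $0<\epsilon\le1/2$ and $L=\log(1/\epsilon)$. Every $U\in\U(2^n)$ can be implemented to error $\epsilon$ by a Clifford+T circuit with
\[
2^{11n/10+O(n^{2/3})}+O\big(2^n\sqrt L+L\big)\quad\text{T gates and ancillae}.
\]
Moreover, if $L=O(n)$, then for every integer $r$ with $n/5\le r\le n$ it can be implemented to error $\epsilon$ with
\[
2^{n+r/2+O(n^{2/3})}\quad\text{T gates and}\quad 2^{n-r/2+O(n^{2/3})}\quad\text{ancillae}.
\]
\end{theorem}

Our notion of approximation is that of \cite{Tan25}.

\begin{definition}[Clifford+T implementation]\label{def:impl}
A \emph{Clifford+T circuit} is a product of Clifford gates and T gates, with no measurements or resets. A unitary $V$ on $n+a$ qubits \emph{implements $U\in\U(2^n)$ to error $\epsilon$} with $a$ ancillae if
$\norm{V(I\otimes\ket{0^a})-U\otimes\ket{0^a}}\le\epsilon$.
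\end{definition}

\paragraph{Proof overview}
We first write $U$ as a product of about $2^r$ evolutions under block-sparse Hamiltonians (Theorem~\ref{thm:decomp}). This step follows the ideas of \cite{YZZ26,LZJ+26}. Each evolution needs a few calls to a multi-controlled unitary with about $k=n-2r$ target qubits and $2^{2n-r}$ entries in total.

The circuit of \cite{Tan25} for such a call loads a description of the selected block, and so costs about $2^{n-r/2}+4^k$ T gates. The two terms balance at $r=2n/7$, which gives the exponent $8/7$. Our main technical result replaces $4^k$ by $2^{3k/2}$. The terms then balance at $r=n/5$.

\begin{theorem}[T-count for multi-controlled unitaries]\label{thm:mux}
Let $1\le k\le n$ and $\log(1/\epsilon)=O(n)$. Every unitary
$\sum_{x\in\{0,1\}^{n-k}}\proj x\otimes V_x$ with $V_x\in\U(2^k)$
can be implemented to error $\epsilon$ by a Clifford+T circuit with
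\[
\big(2^{(n+k)/2}+2^{3k/2}\big)\cdot2^{O(n^{2/3})}\quad\text{T gates and ancillae}.
\]
\end{theorem}

The proof has three parts. Let $d\approx2^k$.

First, we encode the target register as one excitation of $O(d)$ discretized oscillators. A real orthogonal matrix $Y$ can then be applied with three diagonal phases of the form $e^{\ii v^{\mathsf T}Yv'}$. This is a version of the three-query algorithm of Nehoran, Slote, and Yuen \cite{NSY26}, where the phase is supplied by an oracle. Here we must build it, and evaluating the exponent term by term would cost $d^2$ T gates.

Second, we apply the phase without evaluating the exponent. Cut $Y$ into about $d$ blocks of side $s\approx\sqrt d$. On typical inputs, each block contributes a phase of size less than one. Phases of parallel circuits add, and small phases can be averaged coherently over an address register. If a block is cut into $b\times b$ pieces, its phase is an average of $b$ sums of $b$ terms each. Recursing on this identity leaves only $s$ scalar phases running in parallel, rather than $s^2$. The conversion between phases and amplitudes is due to \cite{GAW19}, and adding such phases in parallel is also the idea behind parallel amplitude estimation \cite{OWY25}.

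Third, the parallel branches have to read their data cheaply. We store all data in one binary matrix, accessed by CZ gates, and arrange it so that the branches read along an induced matching and do not disturb each other. The use of induced matchings to share lookups comes from \cite{BRSL26}. We use an explicit construction in the style of \cite{RS78,AMS12} that can be nested at every level of the recursion. Each block then costs about $s$ T gates, for a total of $ds\approx d^{3/2}$.

The new step is this recursive, measurement-free circuit for a dense bilinear phase. Finally, one correction based on state preparation takes the error from $2^{-O(n)}$ to any $\epsilon$.

\paragraph{The tradeoff between T gates and ancillae}
In the worst case, the product of the T-count and the number of qubits is $\Omega(4^n\log(1/\epsilon))$, even for adaptive circuits \cite[Eq.~(8)]{BRSL26}. Tan's circuits meet this bound up to $\poly(n)$ factors for up to about $2^{2n/3}$ ancillae. The second part of Theorem~\ref{thm:main} meets it up to a factor $2^{O(n^{2/3})}$ for any number of ancillae between $2^{n/2}$ and $2^{9n/10}$. In this range, measurements cannot improve the exponent of the T-count.

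\paragraph{Lower bound}
By \cite[Theorem 4.3]{GKW24}, some $U\in\U(2^n)$ needs $\Omega(2^n\sqrt L+L)$ T gates, even adaptively. Theorem~\ref{thm:main} matches this up to a constant once $L\ge2^{n/5+Cn^{2/3}}$, for an absolute constant $C$.
At constant error we do not reach the lower bound, and the adaptive circuits of \cite{BRSL26} use fewer T gates than ours. Whether $2^{n+o(n)}$ is possible without measurements remains open. Our results are asymptotic, and we make no claim about practical sizes.

\paragraph{Notations}
We write $\log$ for the base-two logarithm, $\norm\cdot$ for the operator or Euclidean norm, $\norm\cdot_F$ for the Frobenius norm, and $H$ for the Hadamard gate. If $s$ divides the side of a matrix, its \emph{aligned blocks of side $s$} are the pieces obtained by cutting it along multiples of $s$. We assume throughout that $n$ is sufficiently large.

\section{Preliminaries}

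Errors add under composition, even when the ancillae are shared \cite[Lemma 2.1]{Tan25}. The proof is a telescoping sum, so each factor only has to be accurate on the state produced by the ideal circuit. If $V$ implements $U$, then $V^\dagger$ implements $U^\dagger$ to the same error. Toffoli and controlled-swap gates have exact circuits with $O(1)$ T gates. We use these facts without comment.

\begin{lemma}[Known synthesis bounds]\label{lem:known}
Let $0<\delta\le1/2$.
\begin{enumerate}
\item[(a)] Any $j$-qubit unitary can be implemented to error $\delta$ with $\poly(2^j,\log(1/\delta))$ T gates and ancillae \cite{Tan25}.
\item[(b)] Any $j$-qubit diagonal unitary can be implemented, and any $j$-qubit state can be prepared, to error $\delta$ with $O(\sqrt{2^j\log(1/\delta)}+\log(1/\delta))$ T gates and ancillae \cite[Theorems 1.1 and 1.2]{GKW24}.
\end{enumerate}
\end{lemma}

The \emph{clean block} of a unitary $V$ with $a$ ancillae is $B=(I\otimes\bra{0^a})V(I\otimes\ket{0^a})$. For any unitary $U$,
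\begin{equation}\label{eq:clean}
\norm{V(I\otimes\ket{0^a})-U\otimes\ket{0^a}}^2=\norm{2I-U^\dagger B-B^\dagger U}\le2\norm{B-U}.
\end{equation}

\begin{lemma}[Hamiltonian simulation, \cite{BCC+15,GSLW19}]\label{lem:hamsim}
For every $a\ge1$ and $0<\delta\le1/2$ there is a circuit with $O(\log(1/\delta))$ controlled calls to a unitary $V$ and its inverse, and $\poly(a,\log(1/\delta))$ other two-qubit gates and ancillae, with the following property. Whenever $V$ has $a$ ancillae and a Hermitian clean block $K$, the circuit implements $e^{\ii K}$ to error $\delta$.
\end{lemma}

The next lemma is a form of the conversion between phase and probability oracles in \cite{GAW19}.

\begin{lemma}[Averaging phases]\label{lem:avg}
Let $b$ be a power of two and $0<\delta\le1/2$. There is a circuit with $O(\log^2(1/\delta))$ controlled calls to a unitary $D$ and its inverse, and $\poly(\log b,\log(1/\delta))$ other two-qubit gates and qubits, with the following property. Whenever $D=\sum_{a\in\Z_b}e^{\ii\Phi_a}\proj a$ with all $|\Phi_a|\le1/2$, the circuit maps $\ket0$ to within $\delta$ of $e^{\ii\bar\Phi}\ket0$, where $\bar\Phi=\frac1b\sum_a\Phi_a$.
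\end{lemma}
\begin{proof}
Let $\Phi=\diag(\Phi_a)$. Apply $H$ to an ancilla, apply $-\ii D$ or $\ii D^\dagger$ according to its value, and apply $H$ again. The clean block is $\sin\Phi$. Repeating this $j$ times with fresh ancillae gives $\sin^j\Phi$.

The series $\arcsin z=\sum_jc_jz^j$ has $c_j\ge0$ and $\sum_jc_j=\pi/2<2$. Its truncation $p$ at degree $J=O(\log(1/\delta))$ satisfies $\norm{p(\sin\Phi)-\Phi}\le\delta/2$. Prepare a register that holds $j\le J$ with amplitude $\sqrt{c_j/2}$, and a dummy value with the remaining amplitude. Perform the first $j$ of $J$ repetitions, or flip a spare ancilla on the dummy value, and undo the preparation. The clean block is $p(\sin\Phi)/2$.

Now conjugate the register $a$ by Hadamards and count it among the ancillae. The clean block becomes a real number $\psi$ with $|2\psi-\bar\Phi|\le\delta/2$. Apply Lemma~\ref{lem:hamsim} twice with error $\delta/4$, merging multiple controls by Toffoli gates.
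\end{proof}

Flattening by random signs was brought to this problem in \cite{YZZ26}. We prove the version we need in Appendix~\ref{app:flat}.

\begin{lemma}[Flattening]\label{lem:flat}
Let $A_1,\dots,A_M$ be matrices of side $d=2^j$ and norm at most $1$, and let $\tau=\ln(16Md^4)$. There are $Q_1,Q_2$ of the form $H^{\otimes j}\diag(\pm1)$ such that, for every $x$ and every power of two $s\le d$, all aligned blocks of side $s$ of $Q_1A_xQ_2^{\mathsf T}$ have norm at most $2\tau\sqrt{s/d}$.
\end{lemma}

\section{Block-sparse decomposition}\label{sec:decomp}

This section reduces unitary synthesis to multi-controlled unitaries. Fix an integer $1\le r\le n$, and set
\[
k=\max\{n-2r,0\},\qquad\kappa=2^{n-r-k}.
\]
We split a basis index into three parts $(g,a,i)$ of $r$, $\log\kappa$, and $k$ bits.

\begin{definition}[Light evolutions]
A Hermitian matrix $K$ of side $2^n$ has \emph{color} $t\in\{0,1\}^r$ if its entry in row $(g',a',i')$ and column $(g,a,i)$ vanishes unless $g\oplus g'=t$. If in addition all its aligned blocks of side $2^k$ have norm at most $1/\kappa$, we call $e^{\ii K}$ a \emph{light evolution}.
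\end{definition}

\begin{theorem}[Decomposition into light evolutions]\label{thm:decomp}
For $0<\delta\le1/2$, every $U\in\U(2^n)$ is within $\delta$ of a product of $2^r\poly(n)\log(1/\delta)$ light evolutions, $\poly(n)\log(1/\delta)$ diagonal unitaries, and Clifford unitaries.
\end{theorem}
\begin{proof}
We use the standard bound, for Hermitian $X$ and $X'$,
\begin{equation}\label{eq:trotter}
\norm{e^{\ii(X+X')}-e^{\ii X}e^{\ii X'}}\le\tfrac12\norm{[X,X']}\le\norm X\norm{X'}.
\end{equation}
Let $K$ be Hermitian with $\norm K\le\eta\le\eta_0:=1/(150n^4)$. We first approximate $e^{\ii K}$ to second order in $\eta$.

Write $K=K_0+\dots+K_n$. Here $K_0$ is the diagonal of $K$, and $K_\ell$ keeps the entries whose row and column first differ in bit $\ell$. We have $K_\ell=(X-Z_\ell XZ_\ell)/2$, where $X$ is the pinching of $K$ on the first $\ell-1$ qubits and $Z_\ell$ is a Pauli matrix. Hence every piece has norm at most $\eta$. By \eqref{eq:trotter}, the product $\prod_\ell e^{\ii K_\ell}$ is within $n^2\eta^2$ of $e^{\ii K}$. Its first factor is diagonal.

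Fix $\ell\ge1$. After moving qubit $\ell$ to the front, $K_\ell$ has the form $\left(\begin{smallmatrix}0&A\\A^\dagger&0\end{smallmatrix}\right)$. Apply Lemma~\ref{lem:flat} to $A/\eta$, with $\tau\le3n$, and conjugate by $Q_1\oplus Q_2$. This is a Clifford unitary times a diagonal one. In the resulting matrix $G$, every aligned block of side $s$ has norm at most $\beta\sqrt{s/2^n}$, where $\beta=9n\eta\le1$.

For a string $z$ of length $j\le r$, let $G_z$ keep the entries of $G$ for which the XOR of the row and column indices begins with $z$. It is Hermitian and has at most one nonzero block of side $2^{n-j}$ in each block row and column. Thus $\norm{G_z}\le\beta2^{-j/2}$. For $j<r$ we have $G_z=G_{z0}+G_{z1}$. Applying \eqref{eq:trotter} at every node of this binary tree gives
\[
\Big\lVert e^{\ii G}-\prod_{t\in\{0,1\}^r}e^{\ii G_t}\Big\rVert\le\sum_{j=0}^{r-1}2^j\cdot\beta^22^{-(j+1)}=\frac{r\beta^2}2,
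\]
with the product in lexicographic order. Each $e^{\ii G_t}$ is light, because $k\ge n-2r$ implies $2^{(k-n)/2}\le1/\kappa$.

We have found a product $W$ of $n2^r$ light evolutions, $O(n)$ diagonal unitaries, and Clifford unitaries with $\norm{e^{\ii K}-W}\le42n^4\eta^2$. Write $e^{\ii K}=e^{\ii K'}W$ using the principal logarithm. Then $\norm{K'}\le\frac\pi2\cdot42n^4\eta^2\le\eta/2$, so we can repeat the construction on $K'$. After $J$ rounds the error is at most $2^{-J}\eta_0$.

Finally, $U=(e^{\ii K})^p$ for $p=\lceil\pi/\eta_0\rceil$ and some $K$ of norm at most $\eta_0$. Take $J=\lceil\log(4/\delta)\rceil$.
\end{proof}

\subsection{From light evolutions to multi-controlled unitaries}

\begin{lemma}\label{lem:light}
Let $\log(1/\delta)=O(n)$. A light evolution can be implemented to error $\delta$ with $\poly(n)$ two-qubit gates and ancillae, and $O(n)$ multi-controlled unitaries, each on $2n-r-k+2$ qubits of which $k+1$ are targets.
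\end{lemma}
\begin{proof}
Let $K$ have color $t$, and let $K_{g,a',a}$ be its block in block row $(g\oplus t,a')$ and block column $(g,a)$. Since $\norm{\kappa K_{g,a',a}}\le1$, this rescaled block is the clean block of a unitary $V_{g,a',a}$ with one ancilla.

Take an ancilla register $a'$ of $\log\kappa$ qubits and apply Hadamards to it. Apply $V_{g,a',a}$ controlled on $(g,a',a)$. Swap $a$ with $a'$, apply Hadamards to the ancilla register, and add $t$ to $g$. The two Hadamard layers contribute a factor $1/\kappa$, so the clean block is $K$. A controlled version needs one more control qubit. Now apply Lemma~\ref{lem:hamsim}.
\end{proof}

\section{Lowering the T-count}

In Sections~\ref{sec:select}--\ref{sec:mux} we prove Theorem~\ref{thm:mux}, and $n$ and $k$ are as in its statement.

\subsection{Selecting among circuits that run in parallel}\label{sec:select}

For $F\in\F_2^{w\times w}$, the gate $Z_F\ket{u,u'}=(-1)^{u^{\mathsf T}Fu'}\ket{u,u'}$ is a product of CZ gates. It holds $w^2$ bits of data and uses no T gates. All data in our recursion will enter through such gates.

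\begin{definition}[Templates]
A \emph{template} $\calC$ of width $w$ is a circuit made of Clifford gates, T gates, and at least one \emph{slot}. A slot is a placeholder acting on two disjoint $w$-qubit registers. We write $\calC[F]$ for the Clifford+T circuit obtained by putting $Z_F$ in every slot, and set
\[
\size(\calC)=\#\text{T gates}+\#\text{qubits}+w\cdot\#\text{slots}.
\]
\end{definition}

Since $Z_F^2=I$, the inverse of a template is again a template. The next lemma runs $G$ copies of a template on data chosen by a shared address. For $M=G$ it selects among $G^2$ matrices while multiplying the size by little more than $G$.

\begin{lemma}[Selection]\label{lem:select}
Let $M,G$ be powers of two and $\calC$ a template. There is a template $\calC'$ with
\[
\size(\calC')\le\big(\sqrt{MG}+G\big)\cdot2^{O(\sqrt{\log2G})}\log(2M)\cdot\size(\calC)
\]
such that for every family $(F_{x,g})_{0\le x<M,\,0\le g<G}$ there is an $F'$ for which $\calC'[F']$ exactly implements
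$\sum_x\proj x\otimes\bigotimes_g\calC[F_{x,g}]$.
\end{lemma}
\begin{proof}
Run the $G$ copies in lockstep. Their Clifford and T gates do not depend on $x$. At each slot, with register contents $u_g,u'_g$ in copy $g$, we must apply the sign with exponent $\sum_gu_g^{\mathsf T}F_{x,g}u'_g$. We will write this exponent as $\tilde u^{\mathsf T}F'\tilde u'$. Here $F'$ is independent of $x$, and $\tilde u,\tilde u'$ are computed from $x$ and the registers by a fixed reversible circuit. We compute them, use one new slot, and uncompute them.

\emph{Case $G=1$.} Pad $M$ to a power of four and split $x=(x_1,x_2)$ into halves. Let $F'$ have the block $F_x$ in position $(x_1,x_2)$, and let $\tilde u=e_{x_1}\otimes u$ and $\tilde u'=e_{x_2}\otimes u'$. The new width is $\sqrt Mw$, and the computation takes $O(\sqrt M(w+\log M))$ Toffoli gates and qubits.

\emph{Case $M=G\ge2$.} Let $\nu=\lceil\sqrt{\log G}\rceil$ and
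\[
\Omega=\{0,\dots,2^\nu-1\}^\nu,\qquad\Omega'=\{0,\dots,2^{\nu+1}-1\}^\nu.
\]
Regard $x$ and $g$ as points of $\Omega$ by padding their binary expansions. Any $u_p$, $u'_p$, or $F_{x,p}$ whose index is not in use is taken to be zero. Index the block rows and columns of $F'$ by pairs $(p,\alpha)$ with $p\in\Omega'$ and $\alpha$ an integer with $|\alpha|\le4\nu4^\nu$. With $[\cdot]$ denoting an indicator, define
\begin{align*}
\tilde u_{p,\alpha}&=\big[\alpha=\norm{p+x}^2\big]\,u_p,\\
\tilde u'_{p',\alpha'}&=\big[\alpha'=\norm{p'}^2-2\langle p',x\rangle\big]\,u'_{p'-x},\\
F'_{(p,\alpha),(p',\alpha')}&=\big[\alpha+\alpha'=2\langle p,p'\rangle\big]\,F_{p'-p,\,p}.
\end{align*}
The conditions are over the integers. For a given pair $(p,p')$ they can all hold only if
\[
0=\norm{p+x}^2+\norm{p'}^2-2\langle p',x\rangle-2\langle p,p'\rangle=\norm{p'-p-x}^2.
\]
Conversely, if $p\in\Omega$ and $p'=p+x$, they hold for exactly one pair $(\alpha,\alpha')$ in the allowed range. Hence $\tilde u^{\mathsf T}F'\tilde u'=\sum_pu_p^{\mathsf T}F_{x,p}u'_p$, as required.

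The new width is $w'=Gw\,2^{O(\nu)}$. The shifted array $(u'_{p'-x})_{p'}$ is obtained by $\nu^2$ cyclic shifts, each controlled by one bit of $x$ and using at most $|\Omega'|w$ controlled swaps. Each indicator in $\tilde u$ and $\tilde u'$ is computed from $x$ with $\poly(\nu)$ Toffoli gates. A slot thus costs $w'\poly(\nu)$ T gates and qubits, and the size grows by a factor $G\,2^{O(\nu)}$.

\emph{General case.} If $M<G$, pad $M$ to $G$. If $M>G$, apply the second case to the last $\log G$ bits of $x$. Then apply the first case to the resulting template and the remaining bits. The leading factor is $G\sqrt{M/G}=\sqrt{MG}$.
\end{proof}

\subsection{Implementing bilinear phases}\label{sec:phase}

Fix a positive integer $R=O(n)$ and let $\calV_s=\{-R,\dots,R\}^s$. Each coordinate is stored in $O(\log n)$ qubits, with $0$ stored as the zero string. We say that a circuit \emph{applies the phase $\phi$ on a set $\calS$} of basis states to error $\delta$ if it implements $\diag(e^{\ii\phi})$ to error $\delta$ when the input is restricted to the span of $\calS$.

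Let $b=2^{\lceil n^{2/3}\rceil}$, and fix a scale $0<\theta\le\poly(n)$. For $s$ a power of $b$, a matrix $A\in[-1,1]^{s\times s}$, and $v,v'\in\calV_s$, define
\[
\phi_A(v,v')=\frac\theta s\,v^{\mathsf T}Av'.
\]
If $s\ge b$, cut $A$ into blocks $A_{g,g'}$ of side $s/b$, indexed by $g,g'\in\Z_b$, and cut $v,v'$ accordingly. Grouping the blocks by diagonals gives
\begin{equation}\label{eq:split}
\phi_A=\frac1b\sum_{a\in\Z_b}\Phi_a,\qquad\Phi_a=\sum_{g\in\Z_b}\phi_{A_{g,g+a}}(v_g,v'_{g+a}).
\end{equation}

\begin{definition}[Tame pairs]
For $s=1$, every pair $(v,v')$ is \emph{tame} for $A$. For $s\ge b$, it is tame for $A$ if $|\Phi_a|\le1/2$ for all $a$, and $(v_g,v'_{g'})$ is tame for $A_{g,g'}$ for all $g,g'$.
\end{definition}

In particular, $(0,v')$ is always tame. Call a distribution on $\calV_s^2$ \emph{symmetric} if it is invariant under changing the sign of any one coordinate.

\begin{lemma}[Most pairs are tame]\label{lem:tame}
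If $\theta\le1/(4\tau R^2\sqrt b)$ for some $\tau>0$, then under any symmetric distribution, $(v,v')$ is tame for $A$ with probability at least $1-4s^3e^{-\tau}$.
\end{lemma}
\begin{proof}
Unrolling the definition gives at most $s^2$ conditions. Each concerns a sum over $b$ blocks of some side $s'$, with prefactor $\theta/s'$. Condition on the absolute values of all coordinates. The sum is then $\sigma^{\mathsf T}B\sigma'$ for independent uniform sign vectors $\sigma,\sigma'$, where
\[
\norm B_F\le\frac\theta{s'}\cdot R^2\sqrt{b\,s'^2}=\theta R^2\sqrt b.
\]
Hoeffding's inequality for each row gives $\norm{B\sigma'}\le\sqrt{2\tau}\norm B_F$, except with probability $2se^{-\tau}$. Applying it once more gives $|\sigma^{\mathsf T}B\sigma'|\le2\tau\norm B_F\le1/2$, except with further probability $2e^{-\tau}$. Take a union bound.
\end{proof}

The following lemma is the core of the construction. Its cost is nearly linear in $s$, although $\phi_A$ has $s^2$ terms.

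\begin{lemma}[T-count for a weak bilinear phase]\label{lem:weak}
Let $s\le2^n$ be a power of $b$, and let $\log(1/\delta)=O(n)$. There is a template $\calC_s$ of size $s\cdot2^{O(n^{2/3})}$ such that for every $A\in[-1,1]^{s\times s}$ there is an $F$ for which $\calC_s[F]$ applies $\phi_A$ on the tame pairs to error $\delta$.
\end{lemma}
\begin{proof}
Set $\delta_0=2^{-2n}\delta$. We construct the template for $s=b^\ell$ by induction on $\ell$, and denote its error by $\delta_\ell$.

For $\ell=0$, round the scalar $A$ to $O(n)$ bits and put them in the first column of $F$. With $u'=e_1$ and Hadamards on $u$ before and after, a slot adds these bits to the register $u$. Compute the product of the rounded $A$ with $vv'$ in binary, apply one phase gate for each bit of the result, and uncompute. By Lemma~\ref{lem:known}(a), size $\poly(n)$ suffices for error $\delta_0$.

For $\ell\ge1$, let $F_{a,g}$ be the data that the induction hypothesis gives for $A_{g,g+a}$. Apply Lemma~\ref{lem:select} to $\calC_{s/b}$ with $M=G=b$, obtaining $\calC'$ and $F'$. Take an address register $a$ and a control qubit, and consider the following circuit.
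\begin{enumerate}
\item For each $g$, copy $v'_{g+a}$ into the second input of copy $g$. If the control is $1$, also copy $v_g$ into its first input.
\item Run $\calC'[F']$.
\item Undo step 1.
\end{enumerate}
Steps 1 and 3 use controlled shifts and cost $s\,\poly(n)$ Toffoli gates.

The registers $v,v'$ serve only as controls, so we may analyze one tame pair at a time. For such a pair, every copy receives a tame input, whatever the values of $a$ and the control. The $b$ phases add. The circuit therefore implements the controlled version of $D=\sum_ae^{\ii\Phi_a}\proj a$ to error $b\delta_{\ell-1}$, and $|\Phi_a|\le1/2$ for all $a$.

Use this circuit and its inverse for the calls in Lemma~\ref{lem:avg}, with error parameter $\delta_0$. Approximate the other gates to total error $\delta_0$ by Lemma~\ref{lem:known}(a). The result is a template $\calC_s$ that does not depend on $A$. By \eqref{eq:split}, $\calC_s[F']$ applies $\phi_A$ on the tame pairs.

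There are $O(n^2)$ calls, and $\size(\calC_{s/b})\ge s/b$ because the size counts the input qubits. Hence
\begin{align*}
\size(\calC_s)&\le b\cdot2^{O(\sqrt{\log b})}\poly(n)\cdot\size(\calC_{s/b})=b\cdot2^{O(n^{1/3})}\cdot\size(\calC_{s/b}),\\
\delta_\ell&\le O(n^2)\,b\,\delta_{\ell-1}+2\delta_0.
\end{align*}
Since $\ell\le n^{1/3}$, the size is $s\cdot2^{O(n^{2/3})}$ and $\delta_\ell\le s\,n^{O(\ell)}\delta_0\le\delta$.
\end{proof}

\begin{lemma}[T-count for a multi-controlled bilinear phase]\label{lem:strong}
Let $M\le2^n$ and $d\le2^{n+1}$ be powers of two, and let $\log(1/\delta)=O(n)$. For $0\le x<M$, let $B_x\in\R^{d\times d}$ have entries of absolute value at most $\mu/\sqrt d$, where $1\le\mu\le\poly(n)$. There are sets $\calS_x\subseteq\calV_d^2$ and a Clifford+T circuit such that:
\begin{itemize}
\item each $\calS_x$ has probability at least $1-\delta$ under every symmetric distribution;
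\item the circuit applies the phase $v^{\mathsf T}B_xv'$ on $\{(x,v,v'):(v,v')\in\calS_x\}$ to error $\delta$;
\item it uses $(\sqrt Md+d^{3/2})\,2^{O(n^{2/3})}$ T gates and qubits.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\tau=\ln(4d^3/\delta)=O(n)$ and $\theta_0=1/(4\tau R^2\sqrt b)$. Let $s$ be the largest power of $b$ that is at most $\theta_0\sqrt d/\mu$, or $s=1$ if there is none. In both cases
\[
\sqrt d\cdot2^{-O(n^{2/3})}\le s\le\sqrt d.
\]
Set $\theta=s\mu/\sqrt d$. Then $\theta\le\mu$, and $\theta\le\theta_0$ if $s>1$.

Cut $\sqrt d\,B_x/\mu$ into its $G=(d/s)^2$ aligned blocks $A$ of side $s$. Then $v^{\mathsf T}B_xv'$ is the sum of the $G$ phases $\phi_A$, each evaluated on the corresponding parts of $v$ and $v'$. Let $\calS_x$ consist of the pairs that are tame for all these blocks. If $s=1$, it contains every pair. Otherwise, by Lemma~\ref{lem:tame}, its complement has probability at most $4Gs^3e^{-\tau}\le\delta$.

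Take $\calC_s$ from Lemma~\ref{lem:weak} with error $\delta/G$, and apply Lemma~\ref{lem:select} with parameters $M$ and $G$. Copy the parts of $v,v'$ to the $G$ copies by CNOT gates, run the circuit, and erase the copies. The cost is
\[
(\sqrt{MG}+G)\,s\cdot2^{O(n^{2/3})}=\big(\sqrt Md+d^2/s\big)\,2^{O(n^{2/3})}.\qedhere
\]
\end{proof}

\subsection{Implementing multi-controlled unitaries}\label{sec:mux}

We now derive the version of the algorithm of \cite{NSY26} that we need. It works on a coarse grid and gives bounds on the intermediate states, so that Lemma~\ref{lem:strong} applies to them.

Let $m=2d$ and $h=\sqrt{2\pi/(2R+1)}$. For $f:\R^m\to\C$, define the sampled vector
\[
[f]=h^{m/2}\sum_{z\in\calV_m}f(hz)\ket z,
\]
and use the same notation in dimension one. Let
\[
\gamma_0(t)=\pi^{-1/4}e^{-t^2/2},\qquad\gamma_1(t)=(2\pi)^{-1/4}e^{-t^2/4}.
\]
Let $\ket{g_0}$ and $\ket{g_1}$ be the normalizations of $[\gamma_0]$ and $[\sqrt2\,t\gamma_0]$. They are orthogonal by parity. Define an isometry on $\C^m$ by
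\[
E\ket j=\ket{g_0}^{\otimes(j-1)}\otimes\ket{g_1}\otimes\ket{g_0}^{\otimes(m-j)}.
\]
Let $\mathsf F$ apply the discrete Fourier transform, with kernel $e^{-2\pi\ii zz'/(2R+1)}/\sqrt{2R+1}$, to each of the $m$ coordinates. For a real orthogonal matrix $Y$ of side $d$, set
\[
S=\begin{pmatrix}0&Y\\Y^{\mathsf T}&0\end{pmatrix},\qquad P\ket{v,v'}=e^{\ii h^2v^{\mathsf T}Yv'}\ket{v,v'}.
\]

\begin{lemma}[Three phases apply $S$]\label{lem:three}
Let $R\ge C\log m$ for a large enough absolute constant $C$. For every unit vector $\psi\in\C^m$ there are vectors $\chi_0,\chi_1,\chi_2$ such that each of
\[
\norm{E\psi-\chi_0},\quad\norm{\mathsf FP\chi_0-\chi_1},\quad\norm{\mathsf FP\chi_1-\chi_2},\quad\norm{P\chi_2+\ii ES\psi}
\]
is at most $m^2e^{-\Omega(R)}$. Moreover, the squared amplitudes of each $\chi_j$ are at most $O(mR)$ times a symmetric probability distribution.
\end{lemma}
\begin{proof}
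We first compute in the continuum, where $P$ multiplies by $e^{\ii y^{\mathsf T}Sy/2}$. Let $\hat f(y')=(2\pi)^{-m/2}\int e^{-\ii y^{\mathsf T}y'}f(y)\,dy$. For a complex symmetric $Z$ with positive definite real part, put
\[
f_{Z,\psi}(y)=\sqrt2\,\pi^{-m/4}(\psi^{\mathsf T}y)\,e^{-y^{\mathsf T}Zy/2}.
\]
Then
\[
Pf_{Z,\psi}=f_{Z-\ii S,\psi},\qquad\widehat{f_{Z,\psi}}=-\ii\det(Z)^{-1/2}f_{Z^{-1},Z^{-1}\psi},
\]
where $\det(Z)^{-1/2}$ is the product of the principal inverse square roots of the eigenvalues.

The matrix $S$ has eigenvalues $1$ and $-1$, each $d$ times. Hence $(I-\ii S)^{-1}=(I+\ii S)/2$ and $\det(I-\ii S)^{-1/2}=2^{-m/4}$. Starting from $f_0=f_{I,\psi}$, we obtain
\begin{align*}
f_1&:=\widehat{Pf_0}=-\ii\,2^{-m/4}f_{(I+\ii S)/2,\ (I+\ii S)\psi/2},\\
f_2&:=\widehat{Pf_1}=-f_{I+\ii S,\ \ii S\psi},\\
Pf_2&=-\ii f_{I,S\psi}.
\end{align*}
The real parts of the three matrices $Z$ are multiples of the identity. So every $f_j$ and $Pf_j$ satisfies
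\begin{equation}\label{eq:envelope}
|f(y)|\le\sqrt2\,\norm y\prod_{i=1}^m\gamma(y_i),
\end{equation}
with $\gamma=\gamma_1$ for $j=1$ and $\gamma=\gamma_0$ otherwise.

Set $\chi_j=[f_j]$. Sampling commutes with $P$. Lemma~\ref{lem:sample} in the appendix gives $\norm{\mathsf F[f]-[\hat f]}\le m^2e^{-\Omega(R)}$ whenever $f$ and $\hat f$ both satisfy a bound of the form \eqref{eq:envelope}. This proves the two middle estimates. The same lemma shows that $[\gamma_0]$, $[\gamma_1]$, and $[\sqrt2\,t\gamma_0]$ have norm $1\pm e^{-\Omega(R)}$. Thus $[f_{I,\psi}]=(1\pm me^{-\Omega(R)})E\psi$, which proves the first and last estimates.

Finally, $\norm y^2=O(mR)$ on the grid. By \eqref{eq:envelope}, the squared amplitudes of $\chi_j$ are at most $O(mR)$ times those of the normalization of $[\gamma]^{\otimes m}$. The latter form a symmetric distribution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mux}]
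Let $M=2^{n-k}$ and $d=2^{k+1}$. We make three reductions.

The real orthogonal matrix $\left(\begin{smallmatrix}\mathrm{Re}V_x&-\mathrm{Im}V_x\\\mathrm{Im}V_x&\mathrm{Re}V_x\end{smallmatrix}\right)$ acts as $V_x$ when its extra qubit is in the stabilizer state $(\ket0-\ii\ket1)/\sqrt2$, and it leaves that qubit unchanged. It therefore suffices to apply these matrices controlled on $x$.

By Lemma~\ref{lem:flat} with $s=1$, multiplying them by common factors $Q_1$ and $Q_2^{\mathsf T}$ gives real orthogonal matrices $Y_x$ with entries $O(n/\sqrt d)$. These factors and their inverses cost $O(\sqrt{dn}+n)$ T gates by Lemma~\ref{lem:known}(b).

The matrix $S_x$ built from $Y_x$ maps $\ket1\otimes\psi$ to $\ket0\otimes Y_x\psi$. So it suffices to apply $-\ii S_x$ controlled on $x$; the scalar is removed by a Clifford gate.

We encode by $E$, apply $P\,\mathsf F\,P\,\mathsf F\,P$, and run the encoder backwards. To encode, write the one-hot form of $j$ into $m$ fresh registers using $O(m\log m)$ Toffoli gates, and clear $j$ using CNOT gates. Then apply to each register a unitary taking $\ket0,\ket1$ to $\ket{g_0},\ket{g_1}$. Each register has $\log n+O(1)$ qubits. By Lemma~\ref{lem:known}(a), the encoder and $\mathsf F$ cost $m\,\poly(n)$ T gates and ancillae for error $2^{-O(n)}$. For $P$, use Lemma~\ref{lem:strong} with $B_x=h^2Y_x$.

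Consider an input $\sum_x\ket x\otimes\psi_x$ of norm one, and apply Lemma~\ref{lem:three} to each $x$. The discretization errors for different $x$ are orthogonal, so together they contribute $m^2e^{-\Omega(R)}$. In each of the three intermediate states, the part outside the sets $\calS_x$ has norm $O(\sqrt{mR\delta})$. Replacing an exact $P$ by its circuit thus adds error $O(\delta+\sqrt{mR\delta})$. Choosing $R=\Theta(n)$ and then $\log(1/\delta)=\Theta(n)$, with large enough constants, makes the total error at most $\epsilon$.

The cost is $(\sqrt Md+d^{3/2})\,2^{O(n^{2/3})}$, which is the claimed bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We start with the second statement, where $L=O(n)$. Let $k=\max\{n-2r,0\}$ as in Section~\ref{sec:decomp}. By Theorem~\ref{thm:decomp} and Lemma~\ref{lem:light}, we have to implement the following, each to error $2^{-O(n)}$:
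\begin{itemize}
\item $2^r\poly(n)$ multi-controlled unitaries on $2n-r-k+2$ qubits with $k+1$ targets;
\item $\poly(n)$ diagonal unitaries and $2^r\poly(n)$ two-qubit gates.
\end{itemize}
The number of qubits in the first item lies between $n$ and $2n+2$. By Theorem~\ref{thm:mux}, each such unitary costs
\[
\big(2^{n-r/2}+2^{3k/2}\big)\,2^{O(n^{2/3})}
\]
T gates and ancillae. Since $r\ge n/5$, we have $3k/2\le n-r/2$, so the first term dominates. Each item of the second kind costs at most $2^{n/2}\poly(n)$ by Lemma~\ref{lem:known}. Summing the T-counts and reusing the ancillae proves the second statement.

For the first statement, let $N=2^n$. Taking $r=\lceil n/5\rceil$ above gives a circuit $V$ with $2^{11n/10+O(n^{2/3})}$ T gates and ancillae whose clean block $B$ satisfies $\norm{B-U}\le1/(4N)$. Let $X=UB^{-1}$, so that $\norm{X-I}\le1/(2N)$. Expand
\[
X=\sum_{p\in\{0,1\}^{2n}}c_p\sigma_p,
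\]
where $\sigma_p$ is the product of Pauli $X$ and $Z$ gates specified by $p$. By Cauchy--Schwarz,
\[
\sum_p|c_p|\le1+N\cdot\frac{\norm{X-I}_F}{\sqrt N}\le1+N\norm{X-I}\le2.
\]
Hence there are states $\ket\alpha,\ket{\alpha'}$ on $2n+2$ qubits with $\overline{\alpha'_{00,p}}\,\alpha_{00,p}=c_p/2$ for all $p$, and with their remaining weight on two different basis states outside this range. Prepare $\ket\alpha$, apply $\sigma_p$ controlled on $p$, and undo the preparation of $\ket{\alpha'}$. The middle step consists of CNOT and CZ gates, and the clean block is $X/2$.

Use Lemma~\ref{lem:known}(b) for both preparations, with error $\delta=\epsilon^2/60$. This costs $O(N\sqrt L+L)$ T gates and ancillae. Running $V$ and then this circuit, on disjoint ancillae, gives a circuit $W$ whose clean block $B'$ is within $2\delta$ of $XB/2=U/2$.

We finish with one round of oblivious amplitude amplification \cite{BCC+15}. Let $\Gamma=2\proj0-I$ act on all the ancillae; its cost is linear in their number. The circuit $-W\Gamma W^\dagger\Gamma W$ has clean block $3B'-4B'B'^\dagger B'$, which is within $30\delta$ of $U$. By \eqref{eq:clean}, it implements $U$ to error $\sqrt{60\delta}=\epsilon$.
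\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:flat}}\label{app:flat}

We use the tail bound for matrix Rademacher series \cite{Tro12}. If the $B_i$ are $d_1\times d_2$ matrices, the $\sigma_i$ are independent uniform signs, and both $\norm{\sum B_iB_i^\dagger}$ and $\norm{\sum B_i^\dagger B_i}$ are at most $\varsigma$, then
\[
\Pr\Big[\Big\lVert\sum_i\sigma_iB_i\Big\rVert>\sqrt{2\tau\varsigma}\Big]\le(d_1+d_2)e^{-\tau}.
\]

\begin{proof}
Choose the signs $\sigma$ of $Q_1$ and $\sigma'$ of $Q_2$ independently and uniformly. Fix one matrix $A=A_x$, a set of $s$ rows, and a set of $s$ columns. Let $h_i$ and $h'_i$ be the restrictions of the $i$th column of $H^{\otimes j}$ to these two sets. They have squared norm $s/d$, and $\sum_ih_ih_i^{\mathsf T}=\sum_ih'_ih_i'^{\mathsf T}=I_s$.

Let $B$ consist of the chosen rows of $Q_1A$, so $\norm B\le1$. Its $l$th column is $Be_l=\sum_i\sigma_iA_{il}h_i$, a series with $\varsigma=s/d$. Except with probability $d(s+1)e^{-\tau}$, all columns satisfy $\norm{Be_l}^2\le2\tau s/d$.

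Given this, the chosen block is $\sum_l\sigma'_l(Be_l)h_l'^{\mathsf T}$. Its two variance matrices satisfy
\[
\frac sd\,BB^\dagger\preceq\frac sd\,I,\qquad\sum_l\norm{Be_l}^2h'_lh_l'^{\mathsf T}\preceq\frac{2\tau s}d\,I.
\]
So its norm is at most $2\tau\sqrt{s/d}$, except with further probability $2se^{-\tau}$.

Each block fails with probability at most $4d^2e^{-\tau}$, and there are at most $\frac43Md^2$ aligned blocks. The total failure probability is at most $1/3$.
\end{proof}

\section{Sampling on a coarse grid}

The following lemma rests on the classical fact that periodization and sampling turn the Fourier transform into the discrete one; see, for example, \cite{Meh87}. We use the notation of Section~\ref{sec:mux}.

\begin{lemma}\label{lem:sample}
Let $R\ge C\log m$ for a large enough absolute constant $C$. The vectors $[\gamma_0]$, $[\gamma_1]$, $[\sqrt2\,t\gamma_0]$, and $[t\gamma_1]$ have norm $1\pm e^{-\Omega(R)}$. If a Schwartz function $f$ and its transform $\hat f$ each satisfy \eqref{eq:envelope} for some $\gamma\in\{\gamma_0,\gamma_1\}$, then $\norm{\mathsf F[f]-[\hat f]}\le m^2e^{-\Omega(R)}$.
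\end{lemma}
\begin{proof}
Each of the four functions has unit $L^2$ norm, and its square is a polynomial times a Gaussian. By Poisson summation, the Riemann sum of the square over $h\Z$ is $1\pm e^{-\Omega(1/h^2)}=1\pm e^{-\Omega(R)}$. The points outside the finite grid have $|t|\ge hR=\Omega(\sqrt R)$ and contribute $e^{-\Omega(R)}$. This proves the first claim.

Let $\lambda=h(2R+1)=2\pi/h$ and $f^{\per}(y)=\sum_{z\in\Z^m}f(y+\lambda z)$. In one dimension, Poisson summation reads
\[
\sum_{y\in h\Z}f(y)e^{-\ii yy'}=\frac{\sqrt{2\pi}}h\sum_{z\in\Z}\hat f(y'+\lambda z),
\]
and $\sqrt{2\pi}/h=\sqrt{2R+1}$. Applying this in every coordinate gives the exact identity $\mathsf F[f^{\per}]=[(\hat f)^{\per}]$. It remains to bound $\norm{[f^{\per}]-[f]}$ under \eqref{eq:envelope}, since the same bound then holds for $\hat f$.

Using $\norm y\le\sum_j|y_j|$, we can bound $|f|/\sqrt2$ by a sum of $m$ products $\prod_i\rho_i(y_i)$. In each product one factor is $|t|\gamma(t)$ and the others are $\gamma(t)$. These factors are nonnegative, so the entries of $[f^{\per}]-[f]$ are dominated in absolute value by $\sqrt2$ times the sum of the $m$ vectors
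\[
\bigotimes_i[\rho_i^{\per}]-\bigotimes_i[\rho_i].
\]
The Gaussian tail bound gives $\norm{[\rho_i^{\per}]-[\rho_i]}\le e^{-\Omega(R)}$, and the first claim gives $\norm{[\rho_i]}\le1+e^{-\Omega(R)}$. Replacing one factor at a time, each of the $m$ vectors has norm at most $me^{-\Omega(R)}(1+e^{-\Omega(R)})^m$. The last factor is $O(1)$ because $R\ge C\log m$. Summing proves the lemma.
\end{proof}

\end{document}
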